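\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\foam}{\boldsymbol{\mathfrak{F}}}
\newcommand{\Kom}{\boldsymbol{\mathrm{K}}}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\glt}{\mathfrak{gl}_2}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\newcommand{\ev}[1]{\langle #1\rangle}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{convention}[lemma]{Convention}
\newtheorem{question}{Question}
\newtheorem{theoremmain}{Theorem}
\renewcommand{\thetheoremmain}{\Alph{theoremmain}}
\numberwithin{equation}{section}
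\renewcommand{\theequation}{\thesection-\arabic{equation}}

\begin{document}

\title{Singular TQFTs, sliding knots and skein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the monoidality conjecture of Queffelec and Wedrich on the
categorification of skein algebras by $\glt$-foams. On every surface of positive
genus, and on every sphere with at least four punctures, no tensor product on the
homotopy category of foams makes Khovanov homology monoidal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsubsection*{Motivation}

Links in a thickened oriented surface $\Sigma\times[0,1]$ can be multiplied: $L*L'$
is obtained by placing $L$ above $L'$. This turns the skein module of $\Sigma$ into
an algebra. The problem of categorifying this algebra is motivated in part by
positivity properties of its structure constants \cite{Th}.

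After earlier work on link homology in thickened surfaces \cite{APS}, the $\glt$
skein \emph{module} was categorified by Queffelec and Wedrich \cite{QW}. They use the
category $\foam(\Sigma)$ of Blanchet's foams \cite{Bl} over $\Sigma$, and construct
a functor $\Kh$ from links and their cobordisms to its bounded homotopy category
$\Kom(\Sigma)$. They expect the product to lift as well.

\begin{question}\label{q1}
Is there a tensor product on $\Kom(\Sigma)$ for which $\Kh$ is monoidal?
\end{question}

They also propose a candidate, the superposition bifunctor
\[
\foam(\Sigma)\times\foam(\Sigma)\longrightarrow\Kom(\Sigma),\qquad
(u,v)\longmapsto\Kh(u*v),
\]
and conjecture that it extends to a monoidal structure on $\Kom(\Sigma)$. The
bifunctor relies on the functoriality of $\Kh$ for knotted webs, which Queffelec
proved later \cite{Qu}. What remained was to pass from webs to complexes of webs.
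The extension is meant to act on the Grothendieck group, so we ask it to be exact.

\begin{question}\label{q2}
Does superposition extend to a bifunctor on $\Kom(\Sigma)$ which is exact in each
variable?
\end{question}

We show that both answers are negative.

\subsubsection*{The main results in brief}

Our first result covers precisely those surfaces which contain two simple closed
curves that cannot be made disjoint.

\begin{theoremmain}\label{thmA}
Let $\Sigma$ have positive genus or at least four punctures. There are a knot $L$, a
cobordism $\rho\colon L\to L$ and a simple closed curve $X$ such that
\[
\Kh(\rho)=\id\qquad\text{and}\qquad\Kh(\rho*\id_X)\neq\id .
\]
Hence there is no bifunctor $\boxtimes$ on $\Kom(\Sigma)$ with natural isomorphisms
$\Kh(L)\boxtimes\Kh(L')\cong\Kh(L*L')$.
\end{theoremmain}

Here $\boxtimes$ is not assumed to be associative, exact or even linear. The knot
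$L$ is a simple closed curve with a small trefoil tied into it, and $\rho$ slides
the trefoil once around the curve.

One could still hope to extend superposition at the price of giving up the
monoidality of $\Kh$. This fails too.

\begin{theoremmain}\label{thmB}
Let $\Sigma$ have positive genus and $\chi(\Sigma)\leq-2$, or genus zero and at least
six punctures. There is a simple closed curve $X$ such that
$\Kh(-*X)\colon\foam(\Sigma)\to\Kom(\Sigma)$ is not isomorphic to the restriction of
any exact endofunctor of $\Kom(\Sigma)$.
\end{theoremmain}

Four surfaces from Theorem~\ref{thmA} are not covered by Theorem~\ref{thmB}: the
torus with at most one puncture and the sphere with four or five punctures. We do not
decide Question~\ref{q2} for these.

\subsubsection*{Upshot}

Both theorems have the same cause. In $\foam(\Sigma)$ nothing happens when a dot
travels around a loop on a facet. After superposition the dot has to pass crossings,
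and it collects a homotopy at each of them. The target of a monoidal lift of $\Kh$
therefore has to retain more information than $\Kom(\Sigma)$ does.

These homotopies are well known, see \cite{HN}, \cite{BS} and, recently, \cite{Sa}.
Wehrli \cite{We}, following Bar-Natan, and Jaeger \cite{Ja} use them to compare
complexes whose differentials differ by moving dots, and the map in
\eqref{eq:psi} below is of their kind. The closest earlier work that we know is by
Gorsky, Hogancamp and Wedrich \cite{GHW}. They introduce a derived annular invariant
because the ordinary one forgets the monodromy of dots, which is needed for cabling.
For dg categories attached to surfaces see \cite{HRW}. Our theorems show that, for
the skein product, this loss of information is an actual obstruction.

\subsubsection*{The paper in a nutshell}

We have to show that certain homotopies do not exist, without knowing bases for the
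morphism spaces of $\foam(\Sigma)$. For this we use the method by which Ehrig,
Tubbenhauer and Wilbert \cite{ETW} treat the type $\mathrm{D}$ arc algebra. Their
idea is that the phantom facets of a foam only record signs, so that foams can be
simplified like ordinary surfaces by means of a cup foam basis and then evaluated by
a singular TQFT. Over $\Sigma$ these two steps see different things. The
simplification respects the embedding, and it leaves very few candidates for a
homotopy. The evaluation ignores the embedding, and it rules these candidates out.

Section~\ref{sec:foams} sets up these tools. Sections~\ref{sec:slide}
and~\ref{sec:complex} describe the two counterexamples. The longer arguments are
collected in Section~\ref{sec:proofs}.

\begin{convention}
\end{convention}
\begin{convention}
We work over a field $\K$ of characteristic different from two. Surfaces $\Sigma$ are
connected, oriented and of finite type, boundary components count as punctures, and
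$\Sigma$ is not the closed sphere. A simple closed curve is \emph{essential} if it is
not contractible, so a curve around a puncture is essential. A subsurface is
essential if its boundary curves are. Differentials raise the homological degree.
\end{convention}

\section{Singular TQFTs and foams on surfaces}\label{sec:foams}

\subsection{Webs and foams}

We recall the setting of \cite{Bl}, \cite{QW} in the terminology of \cite{ETW}.

A \emph{web} in $\Sigma$ is an embedded oriented trivalent graph, circles allowed,
with \emph{ordinary} and \emph{phantom} edges. At each vertex two ordinary edges
merge into a phantom edge, or a phantom edge splits into two ordinary ones. Erasing
the phantom edges leaves the \emph{circles} of the web. A web is \emph{plain} if it
has no phantom edges.

A \emph{foam} $F\subset\Sigma\times[0,1]$ is a singular cobordism between webs. Its
facets are oriented, two ordinary facets and one phantom facet meet along each
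\emph{seam}, and ordinary facets may carry dots. Erasing the phantom facets leaves a
surface $\hat F$, which need not be orientable. The orientations of the facets of
$\hat F$ reverse across each seam. The degree of $F$ is
\[
\deg F=-\chi(\hat F)+2\cdot\#\mathrm{dots}.
\]

The category $\foam(\Sigma)$ is the additive closure of the graded $\K$-linear
category of webs and foams, modulo isotopy and Blanchet's local relations. We need
only the following two consequences of the relations.

\begin{lemma}[Dot moving, \cite{Bl}, {\cite[Section 2.2]{ETW}}]\label{lem:dots}
Moving a dot across a seam changes the sign of a foam. A foam with two dots on one
component of $\hat F$ is zero.
\end{lemma}

\begin{lemma}[Cup foam basis]\label{lem:cup}
Fix a web with $n$ circles in the boundary of a $3$-ball. The space of foams in the
ball with this boundary has a basis of $2^n$ foams. They are obtained from one foam
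$F$, for which $\hat F$ consists of $n$ disks, by putting at most one dot on each
disk.
\end{lemma}

See \cite[Sections 4.1 and 6.1]{ETW}, and \cite{BHPW} for the version with oriented
ordinary edges used here. The next lemma is essentially contained in \cite{QW}, and
for surfaces without seams it goes back to \cite{AF}. We include a proof in
Section~\ref{sub:prooflemmas}.

\begin{lemma}\label{lem:span}
Let $u,v$ be webs in $\Sigma$. The morphisms $u\to v$ are spanned by foams $F$ such
that $\hat F$ is incompressible and has no sphere components. Moreover:
\begin{enumerate}[label=(\alph*)]
\item Suppose that all circles of $u$ and $v$ are essential. Then morphisms of
negative degree vanish. Those of degree $0$ are spanned by undotted foams for which
$\hat F$ consists of annuli and tori.
\item Suppose that exactly one circle is contractible. Then the morphisms of degree
$-1$ are spanned by undotted foams for which $\hat F$ consists of a disk bounding
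this circle, annuli and tori.
\end{enumerate}
\end{lemma}

\subsection{The singular TQFT}

Blanchet \cite{Bl} evaluates closed foams as follows, see also
\cite[Section 2.2]{ETW}. Cut the foam along its seams. To the ordinary facets apply
the TQFT of $V=\K[x]/(x^2)$, with $\mathrm{tr}(1)=0$ and $\mathrm{tr}(x)=1$. To the
phantom facets apply the TQFT of $\K$ with trace $-1$. At each seam, contract the two
copies of $V$ with the form $(a,b)\mapsto\mathrm{tr}(a\bar b)$, where $\bar x=-x$.

This recipe uses an ordering of the two ordinary facets at each seam, but no
embedding. Blanchet's local relations hold for this evaluation of abstract foams. A
foam over $\Sigma$ inherits the orderings from the orientation of
$\Sigma\times[0,1]$, so the following is well defined.

\begin{definition}
For a foam $F$ between plain webs, attach an abstract disk to each boundary circle,
and let $\ev{F}\in\K$ be the evaluation of the resulting closed foam. This gives a
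linear functional on the morphisms between any two plain webs in $\foam(\Sigma)$.
\end{definition}

\begin{lemma}\label{lem:eval}
We have $\ev{F}=0$ unless every component of the capped off surface $\hat F$ is a
sphere with exactly one dot or a torus without dots. If $F$ has no phantom facets,
then each such sphere contributes a factor $1$ and each such torus a factor $2$.
\end{lemma}

On the closed torus we also need an operation which detects homology classes. It
uses a vertical line, as do the anchored foams of \cite{AK}.

\begin{definition}
Let $z\in\Sigma$ be a point off the webs $u$ and $v$, and let
$\ell=\{z\}\times[0,1]$. For a foam $F\colon u\to v$ transverse to $\ell$ put
\[
\partial_zF=\sum_{q}\mathrm{sign}(q)\cdot(F\text{ with an extra dot at }q).
\]
The sum runs over the intersection points of $\ell$ with the oriented ordinary
facets.
\end{definition}

\begin{lemma}\label{lem:line}
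The operation $\partial_z$ is well defined and linear on the morphisms $u\to v$.
\end{lemma}

\subsection{The Khovanov functor}\label{sub:kh}

A crossing has two resolutions. The \emph{oriented} one consists of two ordinary
arcs, and the other one has a phantom edge. The complex of the crossing consists of
these two webs, joined by a saddle foam $d$ of degree $1$. We put the oriented
resolution in homological degree $0$, and the other one in degree $1$ for a positive
crossing and in degree $-1$ for a negative one. Other normalizations differ by
mirroring and shifts, which do not affect our arguments.

Let $x$ and $x'$ be the dots on the overstrand just before and just after the
crossing. The reversed saddle foam $h$, taken with a suitable sign, satisfies
\begin{equation}\label{eq:homotopy}
dh+hd=x-x'.
\end{equation}

The complex $\br{D}$ of a link diagram $D$ in $\Sigma$ is the tensor product of the
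complexes of its crossings. By \cite{QW}, this gives a functor $\Kh$ from oriented
links in $\Sigma\times[0,1]$ and their cobordisms to $\Kom(\Sigma)$. It is computed
from movies of diagrams. A Morse move gives the corresponding plain foam, and an
isotopy of the diagram gives its trace on each resolution. A Reidemeister move in a
disk gives a homotopy equivalence in that disk, extended by the identity.

A map between such complexes has \emph{bidegree} $(i,j)$ if it raises the
homological degree by $i$ and the internal degree by $j$. Its components are then
foams of degree $i+j$. The bidegrees of $d$, $x$ and $h$ are $(1,0)$, $(0,2)$ and
$(-1,2)$.

We use two diagrams $E*X$, in which $E$ and $X$ are oriented simple closed curves
crossing twice. In both, the oriented resolution $R$ consists of two plain circles,
and each of them passes through both crossings.

\begin{example}\label{ex:sphere}
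Take an essential four-holed sphere in $\Sigma$. Such a subsurface exists whenever
$\chi(\Sigma)\leq-2$. Let $E$ enclose the holes $1,2$ and let $X$ enclose the holes
$2,3$. The two crossings have opposite signs.

The two resolutions in degree $0$ consist of the circles around the holes $1,3$,
respectively $2,4$, and one of them is $R$. The resolutions in degrees $\pm1$ are
single circles $Y^{\pm}$, which separate the holes $1,3$ from the holes $2,4$. Their
geometric intersection numbers are $i(Y^\pm,X)=2$ and $i(Y^+,Y^-)=4$. All these
circles are essential.
\end{example}

\begin{example}\label{ex:torus}
On the closed torus let $E$ and $X$ be straight curves of classes $(1,0)$ and
$\pm(1,2)$, oriented so that both crossings are positive. Then $R$ sits in degree $0$
and consists of two parallel essential circles, which cut the torus into annuli
$T_1$ and $T_2$.

The two faces of $E\cup X$ are disks, so each annulus contains one of the saddles.
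Thus the resolutions $O_1,O_2$ in degree $1$ have one circle each, and the circle of
$O_j$ bounds the disk obtained by cutting $T_j$ open. The resolution $Q$ in degree
$2$ has two parallel essential circles. The slopes of $R$ and $Q$ are $(1,1)$ and
$(0,1)$, in some order.
\end{example}

\section{Sliding a trefoil}\label{sec:slide}

\subsection{The cobordism}

Let $E$ and $X$ be as in Example~\ref{ex:sphere} or~\ref{ex:torus}.

\begin{definition}
Let $L$ be obtained from $E$ by tying a small trefoil at a point away from $X$. Let
$\rho\colon L\to L$ be the trace of the isotopy which carries the trefoil once around
$E$, by moving a small disk in $\Sigma$ that contains its diagram.
\end{definition}

Put $C=\br{E*X}$. Let $x$ be the dot on the arc of $E\setminus X$ where the trefoil
starts, and $x'$ the dot on the other arc. Number the crossings in the order in which
the trefoil meets them. By \eqref{eq:homotopy} they give maps $h_1,h_2$ with
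\[
dh_1+h_1d=x-x',\qquad dh_2+h_2d=x'-x .
\]
The sum $\xi=h_1+h_2$ is the monodromy of a dot around $E$. We write
\[
\Cone(x)=C\oplus\varepsilon C,\qquad d(\varepsilon c)=xc-\varepsilon\,dc,
\]
where $\varepsilon$ is a symbol of bidegree $(-1,2)$. Since $d\xi+\xi d=0$, there is
a chain map
\begin{equation}\label{eq:psi}
\Psi\colon\Cone(x)\to\Cone(x),\qquad
\Psi(c)=c,\qquad\Psi(\varepsilon c)=\xi c+\varepsilon c .
\end{equation}

\subsection{Its action}

The following two statements are proved in Section~\ref{sub:proofA}.

\begin{proposition}\label{prop:formula}
We have $\Kh(\rho)=\id$. Up to isomorphism and shifts, $\Kh(\rho*\id_X)$ is the
direct sum of an endomorphism of $C$ and of $a\Psi$, for some $a\in\K$.
\end{proposition}

\begin{proposition}\label{prop:nontrivial}
For no $a\in\K$ is $a\Psi$ homotopic to the identity.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thmA}]
If $\chi(\Sigma)\leq-2$ or $\Sigma$ is the closed torus, the two propositions give
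the first claim. The only remaining surface is the once-punctured torus. There we use
Example~\ref{ex:torus} with the puncture away from the curves. The equality
$\Kh(\rho)=\id$ is proved in the same way on any surface. Filling in the puncture
gives a functor between the foam categories which commutes with $\Kh$, so
$\Kh(\rho*\id_X)\neq\id$ follows from the closed case.

If $\boxtimes$ existed, then $\Kh(\rho*\id_X)$ would be conjugate to
$\Kh(\rho)\boxtimes\id=\id$.
\end{proof}

\section{A complex that cannot be multiplied}\label{sec:complex}

Let $\Sigma$ be as in Theorem~\ref{thmB}.

\subsection{The curves}

We choose an essential subsurface $N$, two of its boundary components $E_1,E_2$ and a
simple closed curve $X\subset N$ as follows.
\begin{enumerate}[label=(\roman*)]
\item In positive genus, $N$ is a two-holed torus and $X$ is non-separating in $N$.
\item In genus zero, $N$ is $\Sigma$ minus small neighborhoods of the punctures. The
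curve $X$ separates $E_1$ from $E_2$ and has at least three holes on each side.
\end{enumerate}
In both cases, every component $W$ of $N$ cut along $X$ is a sphere with at least
four holes.

Orient $E_1,E_2$ as boundary curves of $N$. Let $\alpha\subset N$ be an arc from
$E_1$ to $E_2$ which crosses $X$ once, and let $B$ be the oriented band sum of $E_1$
and $E_2$ along $\alpha$. Let $X_j$ be the band sum of $X$ and $E_j$ along the
corresponding half of $\alpha$.

A regular neighborhood of $E_1\cup E_2\cup\alpha\cup X$ is a four-holed sphere with
boundary $E_1,E_2,X_1,X_2$. It is essential, since $X_j$ is non-separating in case
(i) and has holes on both sides in case (ii). So $B*X$ is a diagram as in
Example~\ref{ex:sphere}. We orient $X$ so that its oriented resolution is
$X_1\sqcup E_2$.

Let $Y^\pm$ be the circles of the resolutions of $B*X$ in degrees $\pm1$. In case
(i) they are non-separating in $N$, and in case (ii) they have at least three holes
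on each side. Consequently:
\begin{equation}\label{eq:Y}
[Y^\pm]\neq0\text{ in }H_1(\Sigma;\Z/2),\quad
\text{and no component of }N\setminus Y^\pm\text{ is a pair of pants.}
\end{equation}

\begin{lemma}\label{lem:far}
There is a diffeomorphism $\varphi$ of $\Sigma$, equal to the identity near $X$, near
$\partial N$ and outside $N$, with the following property. No connected, orientable,
incompressible surface $S\subset\Sigma\times[0,1]$ with $\chi(S)\geq-2$ has boundary
$\varphi(Y^+)\times\{0\}\cup Y^-\times\{1\}$.
\end{lemma}

This is proved in Section~\ref{sub:proofB}.

\subsection{The complex}

Put $A=\varphi(B)$. It is the band sum of $E_1$ and $E_2$ along $\varphi(\alpha)$.
Let $s$ and $m$ be the plain saddles along $\varphi(\alpha)$ and $\alpha$, and let
$x_j$ be the dot on $E_j$. Omitting grading shifts, we get a complex
\begin{equation}\label{eq:complex}
A\xrightarrow{\ s\ }E_1\sqcup E_2\xrightarrow{\ \delta=x_1-x_2\ }E_1\sqcup E_2
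\xrightarrow{\ m\ }B
\end{equation}
in $\foam(\Sigma)$. Indeed, $\delta s=0$ and $m\delta=0$, because each saddle has a
single facet.

Theorem~\ref{thmB} follows at once from the next statement, which is also proved in
Section~\ref{sub:proofB}. It says that $\Kh(-*X)$ sends \eqref{eq:complex} to a
sequence with a non-vanishing Toda bracket.

\begin{proposition}\label{prop:toda}
No exact endofunctor of $\Kom(\Sigma)$ sends the sequence \eqref{eq:complex} to a
sequence isomorphic to its image under $\Kh(-*X)$.
\end{proposition}

\begin{remark}
The functionals $\ev{-}$ and $\ev{\partial_z-}$ vanish on foams with non-orientable
$\hat F$. Both theorems therefore remain true, with the same proofs, if these foams
are set to zero. We claim nothing in characteristic two, and nothing about the
quotient of $\foam(\Sigma)$ in which the foams of positive degree between essential
multicurves are set to zero.
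\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Lemmas~\ref{lem:span}, \ref{lem:eval} and~\ref{lem:line}}
\label{sub:prooflemmas}

\begin{proof}[Proof of Lemma~\ref{lem:span}]
Suppose that $\hat F$ has a compressing disk. A thin neighborhood of the disk is a
ball whose boundary meets $F$ in a web with two circles. By Lemma~\ref{lem:cup}, $F$
is a linear combination of foams in which $\hat F$ has been compressed. Compression
lowers $\sum(2-\chi(S))^2$, summed over the components $S$ of $\hat F$, so we may
assume that $\hat F$ is incompressible.

A sphere component bounds a ball, because $\Sigma\times[0,1]$ is irreducible. The
boundary of a slightly larger ball meets $F$ in a web without circles. By
Lemma~\ref{lem:cup} the part of $F$ inside is a multiple of a purely phantom foam.
This removes the spheres and proves the first claim.

Closed components of $\hat F$ are orientable, since $\Sigma\times[0,1]$ embeds in
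$\mathbb{R}^3$. So the only components with $\chi>0$ are disks, and these have
contractible boundary. An essential simple closed curve in $\Sigma$ is not homotopic
to a square, so it does not bound a M\"obius band. Now (a) and (b) follow from the
formula for the degree.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:eval}]
The phantom algebra is one-dimensional. Hence the evaluation is, up to sign, a
product of scalars, one for each component $S$ of the closed ordinary surface. The
scalar of $S$ is homogeneous of degree $-\chi(S)+2\cdot\#\mathrm{dots}$, so it
vanishes unless this number is zero. This leaves once-dotted spheres, undotted tori
and undotted Klein bottles.

To exclude Klein bottles, replace $V$ by $\K[t][x]/(x^2-t)$ with $\deg t=4$. A scalar
of degree zero does not depend on $t$, so we can compute it at $t=1$. Then $V$ is
spanned by the idempotents $e_\pm=(1\pm x)/2$, and the form at a seam only pairs
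$e_+$ with $e_-$. So the scalar is a sum over the labelings of the facets of $S$ by
signs which alternate across seams. Reversing the facets with a minus sign orients
$S$. Thus the sum is empty if $S$ is not orientable.

Without phantom facets the evaluation is the TQFT of $V$, which gives the stated
values.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:line}]
During a generic isotopy, $F\cap\ell$ changes in two ways. At a tangency, two points
of opposite signs appear or disappear on one facet, and their contributions cancel.
When $\ell$ crosses a seam, $\partial_zF$ changes by the contribution of a small loop
around the seam. This loop meets the two ordinary facets with the same sign, so its
contribution vanishes by Lemma~\ref{lem:dots}. Finally, a ball in which a local
relation is applied can be moved off $\ell$ by an isotopy.
\end{proof}

\subsection{Proofs of Propositions~\ref{prop:formula} and~\ref{prop:nontrivial}}
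\label{sub:proofA}

\begin{proof}[Proof of Proposition~\ref{prop:formula}]
\textbf{The trefoil.} Every web in a disk with two ordinary endpoints is isomorphic
to a sum of shifted copies of a plain arc $I$, and $\mathrm{End}(I)=V$, see
\cite{ETW}, \cite{BHPW}. So the complex of the knotted arc is a complex of free
$V$-modules, and it agrees with Khovanov's complex \cite{Bl}, \cite{BHPW}. By the
standard computation for the trefoil \cite{Kh}, \cite{BN}, it is homotopy equivalent
to
\begin{equation}\label{eq:trefoil}
I\longrightarrow0\longrightarrow I\xrightarrow{\ 2x\ }I
\end{equation}
in homological degrees $0,1,2,3$, for a suitable handedness and up to shifts. We
rescale $2x$ to $x$. We fix one such equivalence, supported in the small disk, and
use it at every position of the disk.

Moving the disk along an arc without crossings commutes with foams supported in the
disk, since the two composites are isotopic. On a plain arc such a motion is the
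identity foam. Hence the motion becomes the identity on \eqref{eq:trefoil}. In the
diagram of $L$ the disk meets no crossings at all, so $\Kh(\rho)=\id$.

\medskip\noindent\textbf{Passing one crossing.}
In $L*X$ the trefoil passes over $X$ twice. Each passage is a sequence of
Reidemeister moves in a disk around a crossing of $E*X$. Let $C_0$ be the two-term
complex of this crossing in the disk, and let $x,x',h$ be as in \eqref{eq:homotopy}.
Using \eqref{eq:trefoil}, the passage gives a chain map
\[
C_0\oplus\Cone(x)\longrightarrow C_0\oplus\Cone(x'),
\]
where the cones are formed on $C_0$ and shifted. If $C_0$ occupies the homological
degrees $i,i+1$, then the cones occupy $i+2,i+3,i+4$. So the map is a direct sum. Its
second summand has the form
\[
\psi(c)=ac+\varepsilon\, rc,\qquad\psi(\varepsilon c)=tc+\varepsilon\, bc,
\]
where the components of $a,b,r,t$ are foams of degrees $0,0,-1,1$ respectively.

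Lemma~\ref{lem:cup} describes all these foams. The endomorphisms of either resolution
have a basis in degrees $0,2,2,4$. On the oriented resolution, $x$ and $x'$ are
linearly independent. The morphisms from one resolution to the other have a basis in
degrees $1,3$. Hence $r=0$, the maps $a$ and $b$ are scalars on each resolution, and
$t=\lambda h$ for some $\lambda\in\K$.

The equation $d\psi=\psi d$ now reads
\[
da=ad,\qquad db=bd,\qquad ax-bx'=dt+td=\lambda(x-x').
\]
The first two equations show that $a$ and $b$ are scalars on all of $C_0$. The third
gives $a=b=\lambda$. Thus $\psi$ is a multiple of the map $c\mapsto c$,
$\varepsilon c\mapsto hc+\varepsilon c$.

\medskip\noindent\textbf{Going around.}
Extend the two local maps by the identity and compose them. The result is a direct
sum. Its summand on $\Cone(x)$ is a multiple of the map $c\mapsto c$,
$\varepsilon c\mapsto(h_1+h_2)c+\varepsilon c$, which is $\Psi$.
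\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nontrivial}]
Suppose that $a\Psi-\id=dG+Gd$, and write
\[
G(c)=\eta'c+\varepsilon\,\sigma c,\qquad G(\varepsilon c)=Hc+\varepsilon\,\eta c .
\]
The maps $\eta$ and $\eta'$ have bidegree $(-1,0)$, while $\sigma$ has bidegree
$(0,-2)$ and $H$ has bidegree $(-2,2)$. So their components are foams of degrees
$-1$, $-1$, $-2$ and $0$. Evaluating on $\varepsilon c$ gives
\begin{align}
(a-1)\,\id&=\sigma x-d\eta-\eta d,\label{eq:diag}\\
a\xi&=dH-Hd+x\eta+\eta'x.\label{eq:offdiag}
\end{align}
On the oriented resolution $R$, the dots $x$ and $x'$ lie on different circles. By
Lemma~\ref{lem:eval}, these endomorphisms of $R$ satisfy
\begin{equation}\label{eq:values}
\ev{xx'}=1,\qquad\ev{(x-x')x}=-1.
\end{equation}

\medskip\noindent\textbf{The four-holed sphere.}
All circles are essential, so $\sigma=\eta=\eta'=0$ by Lemma~\ref{lem:span}(a). The
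only component of $H$ goes from $Y^+$ to $Y^-$. These curves are not homotopic, so
they do not cobound an annulus, and $H=0$ by the same lemma.

Now \eqref{eq:diag} and \eqref{eq:values} give $a=1$, and \eqref{eq:offdiag} gives
$\xi=0$. The maps $h_1$ and $h_2$ lie on different edges of the square of
resolutions, so $h_1=0$. Hence $x-x'=0$ on $R$, contradicting \eqref{eq:values}.

\medskip\noindent\textbf{The torus.}
Let $d_j\colon R\to O_j$ be the components of the differential, where $O_j$ differs
from $R$ at the $j$th crossing. Put
\[
F_j=\eta\, d_j\in\mathrm{End}(R),\qquad w_j=\ev{xF_jx}.
\]
Here the left factor $x$ is a dot at the top and the right factor is a dot at the
bottom.

Apply Lemma~\ref{lem:span}(b) to the component $O_j\to R$ of $\eta$. It shows that
$F_j$ is a combination of undotted foams whose ordinary surface consists of a
\emph{lower} annulus, an \emph{upper} annulus and some tori. The upper annulus joins
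the two circles at the top. The lower annulus is the saddle $d_j$ capped off with a
disk. Since $\pi_2$ of the torus vanishes, it is homotopic relative to its boundary
to $T_j\times\{0\}$.

We have $\sigma|_R=0$ by Lemma~\ref{lem:span}(a), and $\eta|_R=0$ because $R$ sits in
the lowest homological degree. So \eqref{eq:diag} gives $(1-a)\,\id_R=F_1+F_2$.
Precomposing with $xx'$ puts two dots on the lower annulus, so $(1-a)xx'=0$. By
\eqref{eq:values} we get
\begin{equation}\label{eq:sum}
a=1,\qquad F_1+F_2=0,\qquad w_1+w_2=0 .
\end{equation}

Next, fix a point $z$ off $R$. Orient the lower annulus so that it agrees with the
facet carrying the bottom dot $x$, and let $n_j$ be its algebraic intersection number
with $\ell=\{z\}\times[0,1]$. For $j=1,2$ these annuli have the same oriented
boundary, and their difference represents the fundamental class of the torus up to
sign. Thus $n_1-n_2=\pm1$.

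Consider $\ev{x\,\partial_zF_j}$. After capping off, the lower annulus becomes a
sphere. By Lemma~\ref{lem:eval}, only terms with the new dot on this sphere
contribute. Move the new dot to the position of the bottom dot $x$. At each seam on
the way, both the sign of the foam and the orientation of the facet change. So the
contributions add up to $\ev{x\,\partial_zF_j}=n_jw_j$. By Lemma~\ref{lem:line} and
\eqref{eq:sum} we get $n_1w_1+n_2w_2=0$. Since $w_1+w_2=0$ and $n_1-n_2=\pm1$, it
follows that
\begin{equation}\label{eq:wzero}
w_1=0 .
\end{equation}

Finally, take the component $O_1\to R$ of \eqref{eq:offdiag} and precompose it with
$d_1x$. Let $d'\colon O_1\to Q$ be the component of the differential. The dot $x$
commutes with $d_1$, and we have $h_1d_1=x-x'$, $x^2=0$ and $a=1$. This gives
\[
(x-x')x=-Hd'd_1x+xF_1x .
\]
The slopes of $Q$ and $R$ differ. So by Lemma~\ref{lem:span}(a), $H$ is a combination
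of foams in which an annulus joins the two circles of $Q$. After capping off
$Hd'd_1x$, the component containing this annulus has Euler characteristic zero and
carries a dot. Hence $\ev{Hd'd_1x}=0$ by Lemma~\ref{lem:eval}. Now \eqref{eq:values}
gives $w_1=-1$, contradicting \eqref{eq:wzero}.
\end{proof}

\subsection{Proofs of Lemma~\ref{lem:far} and Proposition~\ref{prop:toda}}
\label{sub:proofB}

\begin{proof}[Proof of Lemma~\ref{lem:far}]
Give $\Sigma$ a complete hyperbolic metric without cusps, and represent essential
curves by geodesics. Let $N^\circ$ be the open subsurface with geodesic boundary
which corresponds to $N$.

\medskip\noindent\textbf{Choosing $\varphi$.}
Let $W$ be a component of $N$ cut along $X$. Its arc and curve graph has the isotopy
classes of essential arcs and non-peripheral simple closed curves as vertices, and
disjointness defines the edges. This graph is quasi-isometric to the curve graph of
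$W$, on which pseudo-Anosov maps have positive translation length \cite{MM}. (For a
four-holed sphere the curve graph is the Farey graph.)

Since $i(Y^\pm,X)=2$, both curves $Y^\pm$ meet each $W$ in an essential arc. Let
$\varphi$ be a high power of a map which is pseudo-Anosov on each $W$ and the
identity elsewhere. Put $Y=Y^-$ and $Y'=\varphi(Y^+)$. Then in each $W$ some arc of
$Y$ and some arc of $Y'$ have distance at least three. This implies:
\begin{enumerate}
\item[($*$)] A simple closed geodesic $P$ with $i(P,Y)=i(P,Y')=0$ misses $N^\circ$.
\end{enumerate}
Indeed, $P\neq X$, because $X$ crosses $Y$. So if $P$ met $N^\circ$, it would meet
some $W$ in an essential arc or a non-peripheral curve. This would be within distance
one of both arcs. Taking $P=Y$ in ($*$) shows that $i(Y,Y')>0$.

\medskip\noindent\textbf{Excluding $S$.}
Suppose that $S$ exists. It is not an annulus, since $i(Y,Y')>0$. So it is a
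two-holed torus, and it is $\pi_1$-injective by the loop theorem.

Make the height function on $S$ a Morse function with distinct critical values.
Regular level circles cut $S$ into disks, annuli and pairs of pants with one saddle
each. Cut only along those circles which do not bound disks in $S$. Each resulting
piece is one of the previous pieces with some boundary circles capped off. So we get
annuli and exactly two pairs of pants, each of which is the neighborhood of a single
saddle. The critical level of such a saddle contains a figure eight, and its
neighborhood in $\Sigma$ is an embedded pair of pants with the same three boundary
curves up to homotopy. These curves are essential in $\Sigma$.

The curves $Y$ and $Y'$ belong to different pairs of pants, since $i(Y,Y')>0$. As $S$
is connected, there are curves $P_1,P_2$ such that $Y,P_1,P_2$ bound an embedded pair
of pants $\Pi$, and $Y',P_1,P_2$ bound another one. By ($*$), the geodesics $P_1$ and
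$P_2$ miss $N^\circ$.

The interior of $\Pi$ contains no simple closed geodesic, and $\partial N$ does not
cross $\partial\Pi$. So this interior misses $\partial N$. It is adjacent to $Y$, and
therefore it is a component of $N^\circ\setminus Y$. This contradicts \eqref{eq:Y}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:toda}]
Write $\mathcal{A}=\br{A*X}$ and $\mathcal{B}=\br{B*X}$. Both complexes live in
degrees $-1,0,1$. The webs $\mathcal{A}^1$ and $\mathcal{B}^{-1}$ have one circle
each, namely $\varphi(Y^+)$ and $Y^-$. The diagram $M=E_1\sqcup E_2\sqcup X$ has no
crossings. So $\Kh(-*X)$ sends \eqref{eq:complex} to a sequence
\[
\mathcal{A}\xrightarrow{\ u\ }M\xrightarrow{\ \delta\ }M\xrightarrow{\ v\ }\mathcal{B},
\]
where $u\colon\mathcal{A}^0\to M$ and $v\colon M\to\mathcal{B}^0$ consist of foams of
degree $1$.

\medskip\noindent\textbf{The maps $u$ and $v$.}
A homotopy of $u$ or $v$ is a foam of degree $0$ of the form $\mathcal{A}^1\to M$ or
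$M\to\mathcal{B}^{-1}$. The curves $\varphi(Y^+)$ and $Y^-$ cross $X$ essentially, so
they are not homotopic to any circle of $M$. By Lemma~\ref{lem:span}(a) these
homotopies vanish. Thus $u$ and $v$ are determined by their homotopy classes.

We compute $v$ from the following movie. First push a finger of $E_2$ along $\alpha$
over $X$, and then perform a saddle with $E_1$. By our choice of the orientation of
$X$, the first step is a Reidemeister II move whose oriented resolution is isotopic
to $M$. The component of the Reidemeister map on this resolution is a non-zero
multiple of the identity, and the same holds for its inverse \cite{Bl}, \cite{QW}.

Hence the component $v_0\colon M\to X_1\sqcup E_2$ of $v$ on the oriented resolution
is a non-zero multiple of the plain saddle which merges $X$ and $E_1$. Likewise, the
component $u_0\colon\varphi(X_1)\sqcup E_2\to M$ of $u$ is a non-zero multiple of the
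plain saddle which splits $\varphi(X_1)$ into $X$ and $E_1$.

Capping off $v_0u_0$ gives a torus, which contains $E_1$, and a sphere, which
contains $E_2$. By Lemma~\ref{lem:eval}, and because $2\neq0$ in $\K$,
\begin{equation}\label{eq:two}
\ev{v_0\,\delta\,u_0}=-\ev{v_0\,x_2\,u_0}\neq0 .
\end{equation}

\medskip\noindent\textbf{What exactness implies.}
Let $Z$ be the cone of $\delta$ on $E_1\sqcup E_2$, placed in degrees $-1,0$. Since
\eqref{eq:complex} is a complex, $s$ lifts to a chain map $A[1]\to Z$, and $m$
extends to a chain map $Z\to B$. Their composite is zero for degree reasons.

Suppose that an exact functor as in the statement exists. It sends the distinguished
triangle of $\delta$ to a distinguished triangle, which is isomorphic to the standard
triangle of $\delta\colon M\to M$. So we obtain chain maps
\[
\mathcal{A}[1]\longrightarrow\big(M\xrightarrow{\ \delta\ }M\big)
\longrightarrow\mathcal{B}
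\]
with null-homotopic composite. Up to sign, the first map lifts $u$ and the second
extends $v$. This holds up to homotopy, and hence exactly by the previous step.

Let $k\colon M\to\mathcal{B}^{-1}$ be the component of the second map in degree $-1$.
Being a chain map, it satisfies $dk=\pm v\delta$. The composite has the component
$\pm ku$ in degree $-1$. Since $\mathcal{B}^{-2}=0$, the null-homotopy gives $ku=Hd$
for some $H\colon\mathcal{A}^1\to\mathcal{B}^{-1}$. Therefore
\begin{equation}\label{eq:factor}
v\,\delta\,u=\pm\,dHd\colon\mathcal{A}^0\longrightarrow\mathcal{B}^0 .
\end{equation}
The left side has degree $4$, so $H$ is a combination of foams of degree $2$.

\medskip\noindent\textbf{The contradiction.}
By Lemma~\ref{lem:span} we may assume that $\hat F$ is incompressible and has no
sphere components, for each foam $F$ occurring in $H$. By \eqref{eq:Y}, neither
$\varphi(Y^+)$ nor $Y^-$ bounds a surface on its own. So both lie on one component
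$S$ of $\hat F$, which is incompressible as well. The other components are closed
with $\chi\leq0$, and $\deg F=2$, so $\chi(S)\geq-2$. By Lemma~\ref{lem:far}, $S$ is
not orientable.

Now take the component of \eqref{eq:factor} between the two oriented resolutions. On
the right side, every foam contains a non-orientable surface, so it evaluates to zero
by Lemma~\ref{lem:eval}. The left side is $v_0\delta u_0$. This contradicts
\eqref{eq:two}.
\end{proof}

\end{document}
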